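\documentclass[a4paper,onecolumn,10pt]{IEEEtran}
\usepackage{amssymb,amsthm,cite}
\usepackage[cmex10]{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\bar 1}

\begin{document}
\title{On bounds for multifold packings of radius-$1$ balls:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiset of words is a $\lambda$-fold $1$-packing if no Hamming ball of radius $1$ contains more than $\lambda$ of its elements. Krotov and Potapov bounded the size of a binary packing of this kind by linear programming, with a separate polynomial for each residue of the length modulo $4$. We (a) deduce their theorem, for all $\lambda$ and with multiple codewords allowed, from one observation: $m$ signs cannot sum to zero if $m$ is odd, or if $m\equiv 2\bmod 4$ and their product is $1$; (b) show by the same argument that there is no binary $3$-fold $1$-packing of length $8$ and size $80$, which answers a question of theirs; (c) give short direct proofs of their bounds for large alphabets and for $1$-perfect unitrades.
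\end{abstract}

\section{Introduction}

A code corrects one error when the radius-$1$ balls around its codewords are disjoint. If the decoder may output a list of $\lambda$ candidates, then the balls may overlap, up to $\lambda$ at a point. Comparing volumes bounds the size of such a code. In the binary case, this bound can be improved for three lengths out of every four, and the improvement depends on the length modulo $4$. Our aim is to prove the improved bound with as little machinery as possible.

The vertices of the \emph{Hamming graph} $H(n,q)$ are the words of length $n$ over $q$ symbols, and its edges join words that differ in a single position. A \emph{ball} consists of a vertex, its \emph{center}, and all neighbors of that vertex. For a positive integer $\lambda$, a \emph{$\lambda$-fold $1$-packing} is a multiset $C$ of vertices, called \emph{codewords}, with at most $\lambda$ codewords in every ball. Codewords are always counted with multiplicity. We write $P_q^\lambda(n)$ for the largest size of such a packing.

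Best and Brouwer~\cite{BB} bounded $P_2^1(n)$ by Delsarte's linear programming method~\cite{Del} and concluded that the binary Hamming code stays optimal when shortened up to three times. Krotov and Potapov~\cite[Theorem~4]{KP} extended the bound to all $\lambda$; this is Theorem~\ref{th:main} below and our main subject. Their proof appends a parity bit and takes the MacWilliams transform of the distance distribution. It then treats each residue of $n$ with its own combination of Krawtchouk polynomials, whose sign has to be checked. Shi, Wu, and Krotov~\cite{SWK} carried one of the four cases over to larger alphabets by the same method.

We work with the operator that sums a function over a ball. Its eigenvalues are sums of signs, one sign for each point of the ball, and the volume bound improves when these sums cannot vanish. For even $n$ they cannot, because the number of signs is odd. The main point of the proof is that the same idea settles the two harder cases, once the points of the ball are made to sum to zero. Their sum is the all-one word. For $n\equiv0\bmod 4$ we \emph{adjoin} this word to the ball, and for $n\equiv 1\bmod 4$ we \emph{factor it out}. No polynomial has to be found, and the only outside fact used is that the characters of a binary vector space form an orthogonal basis.

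Several ingredients are known. Subtracting the mean and using an eigenvalue estimate is the argument behind Hoffman's ratio bound~\cite{Hae}; a version of it is applied to large alphabets in \cite[Theorem~3]{KP}. Adjacency operators replace Krawtchouk polynomials in, e.g., \cite{NS}. Our observation on signs amounts to the familiar spectra of cubes and folded cubes~\cite[Section~9.2]{BCN}, and the translate of a code by the all-one word is used in~\cite{Kro} to describe codes attaining the Best--Brouwer bound. The parity estimate \eqref{eq:par} is a form of those in \cite{KP} and~\cite{SWK}. The recent preprint~\cite{Cov} on multiple coverings also combines the spectrum of the ball operator with the parity of ball intersections. These are the ingredients of case~(c) below, for which we claim no novelty. We have seen only an excerpt of~\cite{Cov} and cannot exclude further overlap.

Section~\ref{s:bin} contains the proof of the main theorem and its consequences. The remaining sections are independent of it and treat three other bounds from~\cite{KP}: two for large alphabets in Section~\ref{s:q}, and one for unitrades in Section~\ref{s:uni}. No result of~\cite{KP} is assumed anywhere.

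\section{The bound for binary multifold packings}\label{s:bin}

In this section, words are vectors of $\F^n$. We denote the unit vectors by $e_1,\ldots,e_n$ and put $e_0=0$, so that the ball with center $x$ is $\{x+e_0,\ldots,x+e_n\}$. The all-one word is $\one=e_0+\ldots+e_n$.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem~4]{KP}}]\label{th:main}
Let $n\ge2$ and $\lambda\ge1$, and let $\sigma\in\{0,1\}$ be the residue of $\lambda$ modulo $2$. Then
\begin{enumerate}
\item[\rm(a)] $\displaystyle P_2^\lambda(n)\le\frac{2^n(\lambda n+3\lambda-4+\sigma)}{n(n+4)}$ \quad for $n\equiv0\bmod4$;\smallskip
\item[\rm(b)] $\displaystyle P_2^\lambda(n)\le\frac{2^n(\lambda n+\lambda-2)}{(n-1)(n+3)}$ \quad for $n\equiv1\bmod4$;\smallskip
\item[\rm(c)] $\displaystyle P_2^\lambda(n)\le\frac{2^n(\lambda n+\lambda-2+\sigma)}{n(n+2)}$ \quad for $n\equiv2\bmod4$;\smallskip
\item[\rm(d)] $\displaystyle P_2^\lambda(n)\le\frac{2^n\lambda}{n+1}$ \quad for $n\equiv3\bmod4$.
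\end{enumerate}
\end{theorem}

Claim (d) is the volume bound. The other three come from the following lemma.

\begin{lemma}\label{l:signs}
Let $s_1,\ldots,s_m$ be vectors of a finite vector space $V$ over $\F$. For $f:V\to\mathbb R$, put $Tf(x)=\sum_{i=1}^m f(x+s_i)$. Suppose that either
\begin{itemize}
\item $m$ is odd and $c=1$, or
\item $m\equiv2\bmod4$, $s_1+\ldots+s_m=0$, and $c=4$.
\end{itemize}
If $f$ is the multiplicity function of a nonempty multiset $C$ in $V$, then some $x\in C$ satisfies
$$(m^2-c)\,\frac{|C|}{|V|}\le T^2f(x)-cf(x).$$
\end{lemma}

\begin{IEEEproof}
The characters $\chi:V\to\{\pm1\}$ form an orthogonal basis of eigenfunctions of $T$, with eigenvalues $\theta=\chi(s_1)+\ldots+\chi(s_m)$. If $\theta=0$, then exactly $m/2$ of these signs are negative. This is impossible in the first case, and in the second it gives $\chi(0)=\prod_i\chi(s_i)=-1$. So $\theta\ne0$, and since $\theta\equiv m\bmod 2$, we have $\theta^2\ge c$.

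Hence the symmetric operator $Q=T^2-cI$ is positive semidefinite. It multiplies constant functions by $m^2-c$. For the mean $\rho=|C|/|V|$ of $f$, we get
\begin{equation}\label{eq:psd}
0\le\langle f-\rho,\,Q(f-\rho)\rangle=\sum_{x\in V}f(x)\bigl(Qf(x)-(m^2-c)\rho\bigr).
\end{equation}
Therefore $Qf(x)\ge(m^2-c)\rho$ for some $x$ with $f(x)>0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Let $f$ be the multiplicity function of a nonempty $\lambda$-fold $1$-packing $C$, and let $Bf(x)=\sum_{i=0}^nf(x+e_i)$. The packing condition is $Bf\le\lambda$. Summing it over all vertices gives~(d), and summing it over a ball gives $B^2f\le\lambda(n+1)$.

If $n$ is even and $x\in C$, then
$B^2f(x)-f(x)=nf(x)+2\sum_{0\le i<j\le n}f(x+e_i+e_j)$
is an even integer smaller than $\lambda(n+1)$. Thus
\begin{equation}\label{eq:par}
B^2f(x)-f(x)\le\lambda(n+1)-2+\sigma .
\end{equation}

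(c) Apply the lemma to $e_0,\ldots,e_n$. Here $T=B$, $c=1$, and $m^2-c=n(n+2)$, so \eqref{eq:par} gives the claim.

(a) Apply the lemma to the $n+2$ vectors $e_0,\ldots,e_n,\one$, whose sum is zero. Here $Tf(x)=Bf(x)+f(x+\one)$, $c=4$, and $m^2-c=n(n+4)$. The claim follows because, by \eqref{eq:par}, every $x\in C$ satisfies
\begin{equation}\label{eq:a}
T^2f(x)-4f(x)=\bigl(B^2f(x)-f(x)\bigr)+2Bf(x+\one)-2f(x)\le\lambda(n+3)-4+\sigma .
\end{equation}

(b) Apply the lemma to the images of $C$ and of $e_0,\ldots,e_n$ in $V=\F^n/\{0,\one\}$, where these $n+1$ vectors sum to zero. The image of $C$ has size $|C|$ and multiplicity function $g(x)=f(x)+f(x+\one)$, and $Tg(x)=Bf(x)+Bf(x+\one)\le2\lambda$. So, for some $x$ with $g(x)\ge1$,
$$(n-1)(n+3)\,\frac{|C|}{2^{n-1}}\le T^2g(x)-4g(x)\le2\lambda(n+1)-4,$$
as required.
\end{IEEEproof}

\begin{remark}
The polynomials of \cite{KP} can be recovered from this proof. On a character of weight $i$, the eigenvalue of $Q$ is $(n+1-2i+(-1)^i)^2-4$ in case~(a), $(n+1-2i)^2-4$ in case~(b), where only even $i$ occur, and $(n+1-2i)^2-1$ in case~(c). These are the values $\alpha(i)$, $\beta(i)$, and $\gamma(i)$ used there for length $n+1$, so both proofs rest on the same positivity. Here the three expressions arise from one construction and are nonnegative for one reason. The parity extension, the distance distribution and its transform, the Krawtchouk expansions, and the separate treatment of multiple codewords are not needed.
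\end{remark}

\subsection{Even-weight packings and multiple coverings}

The two other forms of the theorem given in \cite{KP} follow at once. Take a $\lambda$-fold $1$-packing of length $n+1$ whose codewords have even weight, and delete the last coordinate. The codewords that land in the ball with center $y$ were neighbors of the odd-weight extension of $y$, so there are at most $\lambda$ of them. Hence the size of the packing obeys the bounds of Theorem~\ref{th:main}, which is \cite[Theorem~5]{KP}.

Next, let a set $D\subseteq\F^n$ meet every ball in at least $\mu$ vertices, $1\le\mu\le n$. Its complement is an $(n+1-\mu)$-fold $1$-packing, so $|D|\ge2^n-P_2^{n+1-\mu}(n)$. Substituting (a)--(d) gives \cite[Theorem~6]{KP}.

\subsection{The case of equality}

Problem~3 of \cite{KP} asks, in particular, whether bound (a) is attained for $n=8$ and $\lambda=3$, where it equals $80$. The answer is negative.

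\begin{proposition}
If $n\equiv0\bmod4$, $\lambda$ is odd, and $3\le\lambda\le n$, then the inequality in Theorem~\ref{th:main}(a) is strict. In particular, $P_2^3(8)\le79$.
\end{proposition}

\begin{IEEEproof}
Keep the notation of case (a) and suppose that $n(n+4)\rho=\lambda(n+3)-3$. By \eqref{eq:a}, no term of the sum in \eqref{eq:psd} is positive, so all terms vanish. This has two consequences. First, \eqref{eq:par} is tight at every codeword $x$, which forces $B^2f(x)=\lambda(n+1)$. So a ball that contains a codeword contains exactly $\lambda$ of them. Second, $Q(f-\rho)=0$, because $Q$ is positive semidefinite. That is, at every vertex $x$,
$$B^2f(x)+2Bf(x+\one)-3f(x)=\lambda(n+3)-3 .$$
Since $B^2f\le\lambda(n+1)$, this gives $2Bf(x+\one)\ge2\lambda-3>0$. Thus every ball contains a codeword, and $Bf=\lambda$ everywhere. The last display now gives $f=1$ everywhere, so $\lambda=n+1$, a contradiction.
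\end{IEEEproof}

\section{Packings over a large alphabet}\label{s:q}

In this section, $q$ is large in comparison with $n$, and $\lambda$ is $2$ or $n$.

\subsection{Two-fold packings}

The next theorem is derived in \cite{KP} from a hypergraph theorem of Alon and Shapira~\cite{AS}. We obtain the lower bound directly, by Behrend's idea~\cite{Beh} that a line meets a sphere at most twice. The upper bound still needs a deep result, the theorem of Ruzsa and Szemer\'edi~\cite{RS}: \emph{a graph on $N$ vertices in which every edge lies in exactly one triangle has $o(N^2)$ edges.}

\begin{theorem}[{\cite[Theorem~1]{KP}}]
For fixed $n\ge3$ and $q\to\infty$, we have $q^{n-1-o(1)}\le P_q^2(n)=o(q^{n-1})$.
\end{theorem}

\begin{IEEEproof}
\emph{Lower bound.} Put $d=\lceil\sqrt{\ln q}\,\rceil$ and $k=\lfloor q^{1/d}\rfloor$, and identify $k^d$ of the symbols with the points of the grid $\{0,\ldots,k-1\}^d$. For a word $x$ over the grid, let $u(x)=\sum_i x_i$ and $v(x)=\sum_i ix_i$. The pair $(u(x),\|v(x)\|^2)$ takes at most $(nk)^d\cdot dn^4k^2$ values. Hence it is constant on a set $C$ of at least $k^{d(n-1)}/(dn^{d+4}k^2)=q^{n-1-o(1)}$ words.

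As $u$ is constant on $C$, no two codewords are adjacent. So three codewords in a ball would differ from its center $y$ in three distinct positions $i$, $j$, $l$, and $y$ would be a word over the grid. Again because $u$ is constant on $C$, the three changes would add the same vector $t\ne0$. Then the distinct collinear points $v(y)+it$, $v(y)+jt$, $v(y)+lt$ would have equal norms, which is impossible.

\emph{Upper bound.} Fixing $n-3$ coordinates shows that $P_q^2(n)\le q^{n-3}P_q^2(3)$, so let $n=3$. Each codeword has at most one other codeword within distance $1$. After discarding at most half of the codewords, we may therefore assume that they are distinct and nonadjacent. View each codeword as a triangle on three disjoint copies of the alphabet. These triangles are edge-disjoint. Any further triangle in their union would be a word adjacent to three codewords, so there is none. By the Ruzsa--Szemer\'edi theorem, the number of codewords is $o(q^2)$.
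\end{IEEEproof}

\subsection{Optimality of MDS codes}

A \emph{distance-$2$ MDS code} is a set of $q^{n-1}$ pairwise nonadjacent vertices of $H(n,q)$. For $q\ge2n$, the following theorem is \cite[Corollary~1]{KP}, proved there with eigenvalues. Counting in planes suffices, and it also covers $q=2n-1$.

\begin{theorem}
Let $n\ge2$. If $q\ge2n-1$, then $P_q^n(n)=q^{n-1}$. If $q\ge2n$, then every $n$-fold $1$-packing of this size is a distance-$2$ MDS code.
\end{theorem}

\begin{IEEEproof}
The words with coordinate sum $0$ modulo $q$ form an $n$-fold $1$-packing of size $q^{n-1}$. Now let $C$ be any nonempty $n$-fold $1$-packing, let $x\in C$, and let $a_i$ be the number of codewords at distance $i$ from $x$. Summing the packing condition over the neighbors of $x$, as in \cite[Section~III]{SWK}, gives
$$n(q-1)a_0+(q-1)a_1+2a_2\le n^2(q-1).$$
A \emph{plane} is obtained by fixing all coordinates but two. Let $S(x)$ be the sum of the numbers of codewords in the $\binom n2$ planes through $x$. Then
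$$2S(x)=n(n-1)a_0+2(n-1)a_1+2a_2\le n(n-1)q-n(q-n)(a_0-1)-(q-2n+1)a_1 .$$
Each class of $q^{n-2}$ parallel planes partitions the space. By the Cauchy--Schwarz inequality, the average of $2S(x)$ over $C$ is therefore at least $n(n-1)|C|/q^{n-2}$. Hence $|C|\le q^{n-1}$. For $q\ge2n$, equality forces $a_0=1$ and $a_1=0$ at every codeword.
\end{IEEEproof}

\section{The smallest $1$-perfect unitrades}\label{s:uni}

A \emph{$1$-perfect unitrade} is a set of vertices that meets every ball in $0$ or $2$ points. Its minimum size in the binary case is found in \cite{KP} by solving a linear system for the weight distribution and estimating binomial sums. We use instead the induction behind Simon's lemma~\cite{Sim}, which says that a subgraph of the cube with minimum degree $k$ has at least $2^k$ vertices. A related induction is applied to nonbinary bitrades in~\cite{MS}.

\begin{proposition}[{\cite[Proposition~7]{KP}}]
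For odd $n$, the smallest nonempty $1$-perfect unitrade in $H(n,2)$ has $2^{(n+1)/2}$ elements.
\end{proposition}

\begin{IEEEproof}
Call a nonempty set $U\subseteq\F^n$ \emph{$k$-rich} if, for every $x\in U$, there are $k$ nonzero vectors $z$ with pairwise disjoint supports such that $x+z\in U$. We claim that then $|U|\ge2^k$. This is clear for $k=0$. For $k\ge1$, split $U$ according to a coordinate that is not constant on it. For each $x$, at most one of the $k$ supports contains this coordinate. So both parts are $(k-1)$-rich, and the claim follows by induction.

Let $U$ be a unitrade and $x\in U$. For each $i\in\{0,\ldots,n\}$, the ball with center $x+e_i$ contains exactly one more element $x+e_i+e_j$ of $U$, where $j\ne i$. The pairs $\{i,j\}$ obtained in this way partition $\{0,\ldots,n\}$, so $U$ is $\frac{n+1}2$-rich. The resulting bound is attained by the unitrade $\{(y,y,a): y\in\F^{(n-1)/2},\ a\in\F\}$.
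\end{IEEEproof}

\end{document}
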